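\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medbreak}
\def\cA{{\cal A}}\def\cB{{\cal B}}\def\EE{{\cal E}}\def\FF{{\cal F}}
\def\II{{\cal I}}\def\MM{{\cal M}}\def\NN{{\cal N}}\def\XX{{\cal X}}
\def\HD{{\cal H}^{\rm D}}\def\HS{{\cal H}^{\rm S}}\def\tF{\tilde{\cal F}}
\def\al{\alpha}\def\be{\beta}\def\ga{\gamma}\def\om{\omega}
\def\ep{\varepsilon}\def\iy{\infty}\def\La{\Lambda}

\begin{document}
\title{On $q$-convolution algebras on the line and the inversion of the $q$-Fourier transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
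Carnovale introduced a chain of spaces $\MM_s$, $s>0$, of entire functions times a $q$-Gaussian. For $q^{1/2}\le s<1$ she obtained from it a commutative unital algebra which represents a large $q$-convolution algebra modulo the kernel of the formal $q$-Fourier transform. I determine the algebras of this chain for every $s>0$. They are commutative exactly for $s<q^{-1/2}$, and her theorem holds exactly for $q^{1/2}\le s<q^{-1/2}$. The proof rests on a Paley--Wiener theorem, which also shows that no member of the chain can serve the same purpose for the genuine $q$-Fourier integral. I construct algebras that do, so that every entire function is an absolutely convergent $q$-Fourier integral, and I prove that their growth and decay are best possible. The kernel of the formal transform is described in full.
\end{abstract}

\section{Introduction}

Starting from an algebraic definition in \cite{KeMa}, Carnovale and Koornwinder \cite{CK} defined a $q$-convolution for functions on a $q$-lattice. It is turned into the ordinary product by the $q$-Fourier integral $\FF$ of \cite{Koo}, and also by the formal transform $\tF$, which is a generating series of $q$-moments. The convolution is not commutative, because there are nonzero functions whose $q$-moments all vanish.

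In \cite{Car} Carnovale looked for a good representative of each class of functions with the same $q$-moments. She introduced the spaces $\MM_s$ of functions $e_{q^2}(-x^2)\sum a_nx^n$ with $a_n=O(s^nq^{n^2/2})$. Using a lemma of Koornwinder she showed that the $q$-moment problem is determined on $\MM_s$ for $s<1$. Let $\cA_s$ consist of the elements of $\MM_s$ with entire formal transform. Her main theorem says that, for $q^{1/2}\le s<1$, the algebra $\cA_s$ is a set of representatives of the convolution algebra $\HD\II^\EE$ modulo the kernel of $\tF$. I know of no later improvement of these results. They leave open the range $s\ge1$, apart from an example at $s=q^{-1/2}$. Moreover, the theorem concerns only the formal transform. It does not cover the algebras on which the integral $\FF$ converges.

I first prove that Koornwinder's inverse transform is a bijection from the smooth functions on $\La=\{\pm q^k\mid k\ge0\}$ onto a space $\MM$ containing all the $\MM_s$ (Theorem \ref{PW}). This is the largest space on which bounds for the $|a_n|$ guarantee the existence of $q$-moments. Under the bijection, $\tF$ becomes the Taylor expansion at $0$, so the functions with zero moments correspond to the flat functions on $\La$.

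This gives the structure of $\cA_s$ for all $s>0$ (Theorem \ref{chain}). The algebra depends only on the integer $m$ with $q^{m+1/2}\le s<q^{m-1/2}$. For $m\ge0$, the transform $\tF$ maps it isomorphically onto an ideal of codimension $2m$ in the ring of entire functions. For $m<0$ it is surjective, with an explicit kernel of dimension $2|m|$. The sharp condition for determinacy is $a_n=o(q^{n(n-1)/2})$.

I then turn to the integral $\FF$. Inside $\MM$ it converges absolutely everywhere only on the ideal generated by the $q$-Gaussian, so representatives have to be sought elsewhere. Theorem \ref{strict} provides them and extends Carnovale's theorem to the algebras defined by strict moments. It also inverts $\FF$ on all entire functions, where \cite{Car} does so on the multiples of $E_{q^2}(-q^2y^2)$. Theorem \ref{optimal} shows that the construction is optimal in three respects. Along the way I parametrize the whole kernel of $\tF$ on $\HD\II^\EE$ (Theorem \ref{kernel}). The last Section gives a necessary and sufficient condition for solving convolution equations.

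The special functions involved are known. The correspondence between monomials and discrete $q$-Hermite polynomials comes from \cite{Koo}. The new units are built from the $q$-Bessel functions of \cite{KS} and \cite{CKK}, see Remark \ref{credit}. Determinacy for positive $q$-densities on a half-lattice is a related question, studied in \cite{OT}.

\section{Definitions and Notations}

The numbers $q\in(0,1)$ and $\ga>0$ are fixed, and the index $\ga$ used in \cite{Car} is dropped. Statements of \cite{Car} and \cite{CK} are quoted by their numbers in the arXiv versions. The letter $C$ stands for positive constants that do not depend on variables or running indices. A sequence is {\em superexponentially small} if it is $O(\ep^n)$ for every $\ep>0$. Starlike means starlike with respect to $0$. With the notation of \cite{GR},
$$e_q(x)=\frac1{(x;q)_\iy},\qquad E_q(x)=(-x;q)_\iy=\sum_{k\ge0}\frac{q^{\binom k2}x^k}{(q;q)_k}.$$
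Put $L=\{\pm\ga q^k\mid k\in{\bf Z}\}$ and $\La=\{\pm q^k\mid k\ge0\}$, and
$$\int F=(1-q)\sum_{x\in L}|x|F(x),\qquad \int_{-1}^1\phi=(1-q)\sum_{y\in\La}|y|\phi(y).$$
The shift $(QF)(x)=F(qx)$ satisfies $\int x^kQF=q^{-k-1}\int x^kF$.

The space $\II^\iy$ consists of the functions $F$ on $L$ for which all the moments and strict moments
$$\mu_k(F)=q^{k(k+1)/2}\int x^kF,\qquad \nu_k(F)=q^{k(k+1)/2}\int|x^kF|\qquad(k\ge0)$$
exist. Such an $F$ lies in $\II^\EE$ if $\mu_k(F)$ is superexponentially small. It is {\em of left type} $\al>0$ if $\mu_k(F)=O(b^kq^{\al k^2/2})$ for some $b>0$, and it lies in $\II^\om$ if it is of some left type. Replacing $\mu$ by $\nu$ defines $\II^{s\EE}$, {\em strict left type} $\al$, and $\II^{s\om}$. The prefix $\HD$ selects the functions that agree near $0$ with a holomorphic function. The prefix $\HS$ selects restrictions of functions holomorphic on a strip around $\bf R$.

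Let $\EE$ be the ring of entire functions $\Phi=\sum\Phi_ny^n$. The subspace $\EE^\om_\al$ is defined by $\Phi_n=O(b^nq^{\al n^2/2})$ for some $b>0$, and $\EE^\om=\bigcup_{\al>0}\EE_\al^\om$. The formal and the genuine $q$-Fourier transforms of $F\in\II^\iy$ are
$$(\tF F)(y)=\sum_{k\ge0}\mu_k(F)\frac{(-iy)^k}{(q;q)_k},\qquad (\FF F)(y)=\int E_q(-iqxy)F(x).$$
One has $\sum_k\nu_k(F)t^k/(q;q)_k=\int E_q(qt|x|)|F(x)|$ for $t>0$. Hence the integral $\FF F$ converges absolutely for all $y\in\bf C$ if and only if $F\in\II^{s\EE}$ (for necessity take $y=\pm it$), and then $\FF F=\tF F$.

I normalize the $q$-derivative as
$$(DF)(x)=-i\,\frac{F(x)-F(qx)}x,\qquad\hbox{so that}\qquad De_q(ixy)=y\,e_q(ixy).$$
The $q$-convolution of \cite{CK} then takes the form
\begin{equation}\label{conv}
g*F=(\tF g)(D)\,F,\qquad\hbox{where}\quad\Phi(D)F=\sum_{n\ge0}\Phi_nD^nF.
\end{equation}
A function $F\in\HD\II^\iy$ is a {\em null function} if $\tF F=0$, and a {\em left unit} if $\tF F=1$.

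The two $q$-Gaussians are $w(x)=e_{q^2}(-x^2)$ and $W(y)=(q^2y^2;q^2)_\iy$. The zeros of $W$ are simple and lie at $\pm q^{-k}$, $k\ge1$. Put $c_q=\int w$ and $b_q=\int_{-1}^1W$. By \cite[Section 9]{Koo}, $\int x^{2k}w=c_q\,q^{-k^2}(q;q^2)_k$. Therefore, using the Cauchy--Schwarz inequality for odd $n$,
\begin{equation}\label{gauss}
\tF w=c_qW,\qquad \int|x|^nw\le Cq^{-n^2/4}.
\end{equation}
The discrete $q$-Hermite I polynomials $h_n$ satisfy (see \cite[Section 3.28]{KoSw})
\begin{gather}
\frac{(t^2;q^2)_\iy}{(yt;q)_\iy}=\sum_{n\ge0}\frac{h_n(y)}{(q;q)_n}t^n,\qquad yh_n=h_{n+1}+q^{n-1}(1-q^n)h_{n-1},\label{gen}\\
\int_{-1}^1h_mh_nW=b_q\,(q;q)_n\,q^{\binom n2}\delta_{m,n}.\label{orth}
\end{gather}
Write $h_n=\sum_jh_{n,j}y^j$. By (\ref{gen}), $h_n$ has parity $(-1)^n$ and $|h_{n,n-2k}|\le q^{k(k-1)}/(q^2;q^2)_k$. Hence
\begin{equation}\label{hcoef}
\sum_j|h_{n,j}|\ep^j\le(-\ep^{-2};q^2)_\iy\,\ep^n\qquad(\ep>0).
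\end{equation}

Finally, let $F=w\sum_na_nx^n$. Then $F\in\MM_s$ means $a_n=O(s^nq^{n^2/2})$, and $F\in\NN_\ep$ means $a_n=O(\ep^nq^{n^2/4})$. Put
$$\MM=\bigcap_{\ep>0}\NN_\ep\ \supset\ \bigcup_{s>0}\MM_s,\qquad \cA_s=\MM_s\cap\II^\EE.$$
All these functions are holomorphic on the starlike domain $\Omega={\bf C}\setminus\{it\mid t\in{\bf R},\,|t|\ge1\}$. By (\ref{gauss}), if $F\in\MM$ then $w\sum|a_nx^n|\in\II^\iy$. Thus $\MM\subset\HS\II^\iy$, and moments can be computed termwise. Conversely, $w\sum|a_nx^n|\in\II^\iy$ forces $|a_n|\le C_kq^{(n+k)^2/4}$ whenever $n+k$ is even, so $F\in\MM$. In this sense $\MM$ is maximal.

For comparison I state the earlier results \cite[Lemma 5.10, Corollaries 5.11 and 5.12, Theorem 6.4]{Car}. They are not used in the proofs. The commutator ideal of an algebra $\XX$ is written $[\XX,\XX]_*$.

\begin{proposition}[Carnovale]\label{old}
For $s<1$, the space $\MM_s$ contains no nonzero null function and $\cA_s$ is a commutative algebra. For $q^{1/2}\le s<1$, the algebra $\cA_s$ does not depend on $s$, has a unit $u$, and is a set of representatives of $\XX/[\XX,\XX]_*$ for $\XX=\HD\II^\EE$ and $\XX=\HS\II^\EE$. The same holds with $\II^\om$ in place of $\II^\EE$.
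\end{proposition}

\section{Properties of the convolution}

This Section collects what is needed about the operators $\Phi(D)$. Much of it goes back to \cite[Sections 3--5]{CK}. I give proofs because the exact behaviour of the strict moments matters later.

\begin{lemma}\label{Dlemma}
Let $F\in\HD\II^\iy$. Then $DF\in\HD\II^\iy$ and $\tF(DF)=y\,\tF F$. For $n\le k$,
\begin{equation}\label{nu}
(q;q)_\iy\,\nu_{k-n}(F)\le\nu_k(D^nF)\le(-q;q)_\iy\,\nu_{k-n}(F).
\end{equation}
There is an $A\ge1$ such that $\nu_k(D^nF)\le CA^{n-k}$ for $n\ge k$.
\end{lemma}
\Proof Choose $r>0$ such that $F$ is given by an absolutely convergent power series for $|x|\le r$. Since $Dx^l=-i(1-q^l)x^{l-1}$,
\begin{equation}\label{Dbound}
|D^nF(x)|\le\begin{cases}Cr^{-n}&(|x|\le r),\\
r^{-1}\bigl(|D^{n-1}F(x)|+|D^{n-1}F(qx)|\bigr)&(|x|>r).\end{cases}
\end{equation}
Hence $DF\in\HD\II^\iy$ and $\nu_0(D^nF)\le Cr^{-n}+r^{-1}(1+q^{-1})\nu_0(D^{n-1}F)$, which gives $\nu_0(D^nF)\le CA^n$.

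The sums over the two half-lattices in $\mu_0(DF)$ telescope to opposite multiples of $F(0)$, so $\mu_0(DF)=0$. For $k\ge1$ one has $x^kDF=-ix^{k-1}(F-QF)$. Integration gives $\mu_k(DF)=i(1-q^k)\mu_{k-1}(F)$, that is, $\tF(DF)=y\tF F$. The triangle inequality gives
$$(1-q^k)\nu_{k-1}(F)\le\nu_k(DF)\le(1+q^k)\nu_{k-1}(F),$$
and the estimates follow by iteration.\qed

\begin{proposition}\label{calculus}
Let $\Phi,\Psi\in\EE$ and $F\in\HD\II^\iy$.
\begin{enumerate}
\item $\Phi(D)F\in\HD\II^\iy$, $\tF(\Phi(D)F)=\Phi\,\tF F$ and $\Psi(D)\Phi(D)F=(\Psi\Phi)(D)F$.
\item If $F$ is holomorphic on a starlike domain, or lies in $\II^{s\EE}$, in $\MM_s$ or in $\NN_\ep$, then the same is true of $\Phi(D)F$.
\item If $\Phi\in\EE^\om_\al$ and $F$ is of strict left type $\be$, then $\Phi(D)F$ is of strict left type $\al\be/(\al+\be)$.
\end{enumerate}
\end{proposition}
\Proof By Lemma \ref{Dlemma},
\begin{equation}\label{sum}
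\sum_n|\Phi_n|\,\nu_k(D^nF)\le C\sum_{n\le k}|\Phi_n|\,\nu_{k-n}(F)+C\sum_{l\ge1}|\Phi_{k+l}|A^l<\iy.
\end{equation}
So the series $\Phi(D)F$ converges absolutely on $L$, its moments can be computed termwise, and (\ref{sum}) bounds $\nu_k(\Phi(D)F)$. The bound on $\nu_0(D^nF)$ also allows one to rearrange the double series $\Psi(D)\Phi(D)F$. By (\ref{Dbound}), the supremum of $|D^nF|$ on a compact starlike set on which $F$ is holomorphic grows at most exponentially, so the series converges uniformly there. This proves {\sl 1} and the claim on holomorphy.

If $F\in\II^{s\EE}$, then (\ref{sum}) is $O((k+1)\ep^k)$ for every $\ep<1/A$. Statement {\sl 3} follows from (\ref{sum}) and
\begin{equation}\label{convex}
\al n^2+\be(k-n)^2\ge\frac{\al\be}{\al+\be}\,k^2.
\end{equation}
Finally, $Qw=(1+x^2)w$, so $D$ acts on $w\sum a_nx^n$ by replacing $a_n$ with $-i\bigl((1-q^{n+1})a_{n+1}-q^{n-1}a_{n-1}\bigr)$. This operator is bounded for the weighted supremum norms that define $\MM_s$ and $\NN_\ep$, and so is $\Phi(D)$.\qed

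From now on $\XX$ is any of the eight spaces obtained by prefixing $\HD$ or $\HS$ to $\II^\EE$, $\II^{s\EE}$, $\II^\om$ or $\II^{s\om}$. Put $\EE(\XX)=\EE$ in the first two cases and $\EE(\XX)=\EE^\om$ in the last two. By (\ref{convex}), $\EE^\om$ is a ring. By (\ref{conv}) and Proposition \ref{calculus}, $\XX$ is stable under $\Phi(D)$ for $\Phi\in\EE(\XX)$, it is an associative algebra, and $\tF\colon\XX\to\EE(\XX)$ is a homomorphism. The next statement isolates the algebraic step of \cite[Corollary 5.16, Theorem 6.4]{Car}.

\begin{corollary}\label{split}
Let $v\in\XX$ be a left unit. Then $[\XX,\XX]_*$ is the space of null functions in $\XX$. The subalgebra
$$\XX*v=\{\Phi(D)v\mid\Phi\in\EE(\XX)\}$$
is mapped isomorphically onto $\EE(\XX)$ by $\tF$. It is a set of representatives of $\XX/[\XX,\XX]_*$, with projection $F\mapsto F*v$. Every subalgebra of $\XX$ that $\tF$ maps bijectively onto $\EE(\XX)$ arises in this way.
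\end{corollary}
\Proof The map $\Phi\mapsto\Phi(D)v$ is a homomorphism and a right inverse of $\tF$. Commutators are null, and a null function $F$ equals $v*F-F*v$. If a subalgebra $\cB$ is mapped bijectively onto $\EE(\XX)$, then it contains a left unit $v$. For $F\in\cB$, the elements $F$ and $F*v$ of $\cB$ have the same transform, so $F=F*v$.\qed

\begin{remark}\rm
The loss of type in Proposition \ref{calculus} does occur. The function $w$ is of strict left type $1/2$, but $\tF(w*w)=c_q^2W^2$, and the coefficient of $y^{4k}$ in $W^2$ is at least $q^{2k^2+2k}$. So $w*w$ has no left type greater than $1/4$. The assertion recalled in \cite[Proposition 2.2(3)]{Car}, that the functions of a fixed strict left type form a left ideal, therefore needs this correction.\hfill$\spadesuit$
\end{remark}

\section{The space $\MM$ and the Fourier transform}

In this Section I find the exact domain on which Koornwinder's inverse transform
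$$(\FF'\phi)(x)=\frac1{b_qc_q}\int_{-1}^1e_q(ixy)\phi(y)$$
takes values in $\MM$. For bounded $\phi$ on $\La$, the function $\FF'\phi$ is holomorphic on $\Omega$, and
\begin{equation}\label{intertwine}
\Phi(D)\FF'\phi=\FF'(\Phi\phi)\qquad(\Phi\in\EE).
\end{equation}
Let $C^\iy(\La)$ be the space of functions $\phi$ on $\La$ for which there is a formal series $T\phi=\sum\phi_jy^j$ such that
$$(\Delta^n\phi)(y)=y^{-n}\Bigl(\phi(y)-\sum_{j<n}\phi_jy^j\Bigr)$$
is bounded on $\La$ for every $n\ge0$. This space is an algebra containing $W$ and $1/W$, and $T$ is a homomorphism. On polynomials, $\Delta^n$ is the $n$-th power of $\Delta p=(p-p(0))/y$.

Let $H$ be the Hilbert space of functions on $\La$ with $\langle\psi,\chi\rangle=b_q^{-1}\int_{-1}^1\psi\bar\chi W$. Since $\La$ is bounded, the polynomials $p_n=h_n/\|h_n\|$ form an orthonormal basis. Note that $|\psi(y)|\le C|y|^{-1/2}\|\psi\|$.

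\begin{lemma}\label{smooth}
A function $\psi=\sum\xi_nh_n\in H$ lies in $C^\iy(\La)$ if and only if $q^{n^2/4}\xi_n$ is superexponentially small. In that case $\Delta^N\psi=\sum\xi_n\Delta^Nh_n$ pointwise on $\La$, and $T\psi=\sum\xi_nh_n$ coefficientwise.
\end{lemma}
\Proof By (\ref{orth}), the condition says that $\langle\psi,p_n\rangle$ is superexponentially small. The recurrence in (\ref{gen}) reads
\begin{equation}\label{rec}
yp_n=\kappa_{n+1}p_{n+1}+\kappa_np_{n-1},\qquad\kappa_n=\sqrt{q^{n-1}(1-q^n)}.
\end{equation}
Let $\psi\in C^\iy(\La)$ and $n\ge N$. Multiplication by $y$ has norm at most $2q^{(n-N)/2}$ on the span of the $p_j$ with $j>n-N$. This span contains $p_n,yp_n,\dots,y^{N-1}p_n$. Hence
$$\langle\psi,p_n\rangle=\langle\Delta^N\psi,y^Np_n\rangle=O(q^{Nn/2})$$
for every fixed $N$, which proves necessity.

For the converse, apply $\Delta$ to (\ref{rec}) to get $\Delta p_{n+1}=\kappa_{n+1}^{-1}(p_n-\kappa_n\Delta p_{n-1})$. Here $\kappa_{n+1}^{-1}\le(1-q)^{-1/2}q^{-n/2}$ and $\kappa_n/\kappa_{n+1}\le q^{-1/2}$. By induction, $\|\Delta p_n\|\le(1-q)^{-1/2}nq^{-n/2}$. So there is a $B\ge1$ such that $\Delta$ has norm at most $B^n$ on the polynomials of degree at most $n$, and $\|\Delta^Np_n\|\le B^{Nn}$.

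If $\langle\psi,p_n\rangle$ is superexponentially small, it follows that $\psi^{(N)}=\sum_n\xi_n\Delta^Nh_n$ converges in $H$, hence pointwise, for every $N$. The difference $\psi^{(N)}-y\psi^{(N+1)}$ is the constant $\psi_N=\sum_n\xi_nh_{n,N}$. Thus $\psi^{(N)}=\psi_N+O(|y|^{1/2})$ is bounded, and $\psi=\sum_{j<N}\psi_jy^j+y^N\psi^{(N)}$.\qed

\begin{theorem}\label{PW}
The transform $\FF'$ is a bijection from $C^\iy(\La)$ onto $\MM$. If $F\mapsto\hat F$ denotes its inverse, then for $F\in\MM$ and $g\in\II^\EE$,
$$\tF F=T\hat F,\qquad \widehat{g*F}=(\tF g)\,\hat F.$$
\end{theorem}
\Proof Let $\phi=W\psi$ be bounded, with $\psi=\sum\xi_nh_n$. For $|x|<1$, formulas (\ref{gen}) and (\ref{hcoef}) give $e_q(ixy)=w(x)\sum h_n(y)(ix)^n/(q;q)_n$ uniformly on $\La$. By (\ref{orth}) and analytic continuation,
\begin{equation}\label{coef}
\FF'\phi=w\sum_{n\ge0}a_nx^n,\qquad a_n=c_q^{-1}\,i^nq^{\binom n2}\xi_n.
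\end{equation}
Bijectivity now follows from Lemma \ref{smooth}.

In particular $\FF'W=w/c_q$, so $\FF'(h_nW)=h_n(D)w/c_q$. By (\ref{gauss}) and Lemma \ref{Dlemma}, its formal transform is $h_nW$. Computing the moments of (\ref{coef}) termwise gives $\tF\FF'\phi=\sum\xi_nh_nW=W\,T\psi=T\phi$ for $\phi\in C^\iy(\La)$. The last formula of the statement is (\ref{intertwine}).\qed

By Borel's theorem $T$ is surjective. So {\em every} sequence is the moment sequence of some element of $\MM$, and the solutions differ by the functions $\FF'\phi$ with $T\phi=0$.

\section{The family $\MM_s$}

I now locate the spaces $\MM_s$ inside $\MM$. For $\psi\in C^\iy(\La)$ put $d_n(\psi)=\sup_\La|\Delta^n\psi|$. Letting $y\to0$ shows that the coefficients of $T\psi$ satisfy $|\psi_n|\le d_n(\psi)$. Throughout the Section,
$$\rho=s^{-1}q^{-1/2},$$
so that $\MM_s$ is defined by $a_n=O(\rho^{-n}q^{\binom n2})$.

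\begin{lemma}\label{twosided}
Let $\psi=\sum\xi_nh_n\in C^\iy(\La)$ and $\ep\in(0,1)$. Then
$$|\xi_n|\le C\,d_n(\psi),\qquad d_n(\psi)\le C_\ep\sum_{l\ge n}|\xi_l|\,\ep^{l-n}.$$
\end{lemma}
\Proof At $y=q^k$ the generating function (\ref{gen}) equals $(t;q)_k(-t;q)_\iy$. Expand both factors and use $\binom j2+\binom{n-j}2=\binom n2-nj+j^2$. This gives $|h_n(q^k)|\le Cq^{\binom n2}\sum_{j=0}^kq^{j^2-nj}$. Hence, by parity,
\begin{equation}\label{hlattice}
|y^nh_n(y)|\le Cq^{\binom n2}\qquad(y\in\La).
\end{equation}
The first inequality follows from this, from (\ref{orth}), and from $\xi_n\|h_n\|^2=\langle\Delta^n\psi,y^nh_n\rangle$.

Since $\Delta^nh_l=0$ for $l<n$, Lemma \ref{smooth} reduces the second inequality to $|\Delta^nh_l|\le C_\ep\ep^{l-n}$ on $\La$. For $|y|\le\ep$ this follows from $\Delta^nh_l=\sum_{j\ge n}h_{l,j}y^{j-n}$ and (\ref{hcoef}). For $|y|>\ep$, formulas (\ref{hlattice}) and (\ref{hcoef}) give
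$$|\Delta^nh_l(y)|\le|y^{-n}h_l(y)|+\sum_{j<n}|h_{l,j}|\ep^{j-n}\le\Bigl(Cq^{\binom l2}\ep^{-2l}+(-\ep^{-2};q^2)_\iy\Bigr)\ep^{l-n},$$
and the bracket is bounded in $l$.\qed

\begin{theorem}\label{three}
For $F\in\MM$ and $s>0$ the following are equivalent:
$$\hbox{\rm(a) }F\in\MM_s;\qquad\hbox{\rm(b) }d_n(\hat F/W)=O(\rho^{-n});\qquad\hbox{\rm(c) }\nu_n(F)=O(\rho^{-n}).$$
\end{theorem}
\Proof Write $F=fw$ with $f=\sum a_nx^n$. By (\ref{coef}), (a) means $\xi_n=O(\rho^{-n})$. This is equivalent to (b) by Lemma \ref{twosided} with $\ep<\min(1,\rho)$. If (a) holds, then (\ref{gauss}) gives
$$\nu_k(F)\le C\sum_n\rho^{-n}q^{(n-k)^2/4-(n-k)/2}\le C\rho^{-k}.$$

Assume (c). I recover $f$ from its values on $L$ by Lagrange interpolation. Let $\Pi(x)=(x^2/\ga^2;q^2)_\iy$ and $r_j=\ga q^{-j-1/2}$ for $j\ge0$. Estimating the product factor by factor gives
$$C^{-1}q^{-(j+1)^2}\le|\Pi(x)|\le Cq^{-(j+1)^2}\qquad(|x|=r_j).$$
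For any $N$, use $F\in\NN_\ep$ with $\ep\ga=q^{N+1/2}$. On the same circle this gives $|f|\le C_N\sum_nq^{n^2/4-n(j-N)}\le C_Nq^{-(j-N)^2}$. So $f/\Pi$ decreases on these circles faster than any power of $r_j$. The residue theorem therefore yields, for every $n\ge0$,
\begin{equation}\label{lagrange}
\frac{x^nf(x)}{\Pi(x)}=\sum_z\frac{z^nf(z)}{\Pi'(z)(x-z)},
\end{equation}
where $z$ runs over the zeros $\pm\ga q^{-j}$, $j\ge0$, of $\Pi$. At such a zero,
$$|z\Pi'(z)|=2q^{-j(j+1)}(q^2;q^2)_j(q^2;q^2)_\iy,\qquad \frac1{w(z)}\le C\ga^{2j}q^{-j(j+1)}.$$
Keeping a single term of $\nu_j(F)$ gives $|F(z)|\le C(\ga\rho)^{-j}q^{j(j+1)/2}$. Hence
$$\Bigl|\frac{f(z)}{z\Pi'(z)}\Bigr|\le C(\ga/\rho)^jq^{j(j+1)/2}.$$
For $|x|=r_n$ one has $|x-z|\ge(1-q^{1/2})|z|$. Substituting $j=n+l$, the modulus of (\ref{lagrange}) is then at most
$$C\sum_{j\ge0}\ga^nq^{-jn}(\ga/\rho)^jq^{j(j+1)/2}\le C\ga^{2n}\rho^{-n}q^{-\binom n2}\sum_{l\in\bf Z}(\ga/\rho)^lq^{l(l+1)/2}.$$
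Cauchy's inequality on this circle gives
$$|a_n|\le Cr_n^{-2n}q^{-(n+1)^2}\ga^{2n}\rho^{-n}q^{-\binom n2}=Cq^{-1}\rho^{-n}q^{\binom n2},$$
which is (a).\qed

\begin{corollary}\label{null}
The functions $x\mapsto e_q(ixy)$ with $y\in\La$ and $|y|\ge\rho$ form a basis of the null functions in $\MM_s$. Thus the $q$-moment problem is determined on $\MM_s$ if and only if $s<q^{-1/2}$. More precisely, a null function $w\sum a_nx^n$ vanishes if $a_n=o(q^{\binom n2})$, and is a combination of $e_q(ix)$ and $e_q(-ix)$ if $a_n=O(q^{\binom n2})$.
\end{corollary}
\Proof A function $F\in\MM$ is null if and only if $\psi=\hat F/W$ has $T\psi=0$, and then $d_n(\psi)=\sup_\La|y^{-n}\psi(y)|$. This is $O(\rho^{-n})$ exactly when $\psi$ is supported in the finite set $\{y\in\La\mid|y|\ge\rho\}$. Apply $\FF'$ to obtain the basis. If $a_n=o(q^{\binom n2})$, then $\xi_n\to0$, and Lemma \ref{twosided} gives $\sup|\psi|\le d_n(\psi)\to0$.\qed

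\begin{theorem}\label{chain}
Let $s>0$, and let $m$ be the integer with $q^{m+1/2}\le s<q^{m-1/2}$. Then $\cA_s$ is an algebra, and
$$\cA_s=\begin{cases}\{\FF'\Phi\mid\Phi\in(q^2y^2;q^2)_m\,\EE\}&(m\ge0),\\[1mm]
\{\FF'\Phi\mid\Phi\in\EE\}\oplus{\rm span}\{e_q(\pm iq^kx)\mid0\le k<|m|\}&(m<0).\end{cases}$$
Here $\tF\FF'\Phi=\Phi$. For $y\in\La$ the product is given by
$$\FF'\Phi*\FF'\Psi=\FF'(\Phi\Psi),\qquad\FF'\Phi*e_q(ixy)=\Phi(y)e_q(ixy),\qquad e_q(ixy)*F=0.$$
The algebra $\MM_s\cap\II^\om$ is obtained by requiring in addition that $\Phi\in\EE^\om$.
\end{theorem}
\Proof Let $F\in\cA_s$ and $\Phi=\tF F$. The Taylor coefficients of $\Phi/W=T(\hat F/W)$ are $O(\rho^{-n})$ by Theorem \ref{three}. So $\Phi/W$ has no pole in $|y|<\rho$.

Conversely, let $\Phi\in\EE$ be such that $\Theta=\Phi/W$ has no pole in $|y|<\rho$. Put $\rho'=\max(\rho,q^{-1})>1$. The meromorphic function $\Theta$ has no pole in $|y|<\rho'$ and at most two simple poles on $|y|=\rho'$. Hence its Taylor coefficients satisfy $\Theta_n=O(\rho'^{-n})$, and $d_n(\Theta)\le\sum_{j\ge n}|\Theta_j|=O(\rho'^{-n})$. Thus $\FF'\Phi\in\cA_s$.

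Since $F-\FF'\tF F$ is null, $\cA_s$ is the direct sum of the space of these functions $\FF'\Phi$ and the space of null functions in $\MM_s$. Now $q^{-m}<\rho\le q^{-m-1}$. So the zeros of $W$ in $|y|<\rho$ are $\pm q^{-k}$ with $1\le k\le m$, and the points of $\La$ with $|y|\ge\rho$ are $\pm q^k$ with $0\le k<-m$. Corollary \ref{null} completes the description. The products follow from Theorem \ref{PW}.\qed

\begin{corollary}\label{range}
The algebra $\cA_s$ is commutative if and only if $s<q^{-1/2}$, and this is also the condition for it to have no zero divisors. It contains a left unit if and only if $s\ge q^{1/2}$. It is unital if and only if $q^{1/2}\le s<q^{-1/2}$. This last range is exactly the one in which $\cA_s$ is a set of representatives as in Proposition \ref{old}. The same holds for $\MM_s\cap\II^\om$.
\end{corollary}
\Proof For $m\ge0$ the algebra embeds in $\EE$. For $m>0$ its image is nonzero and does not contain $1$. For $m\le0$ it contains the left unit $u=\FF'1$. For $m<0$ one has $u*e_q(ix)=e_q(ix)$, while $e_q(ix)*F=0$ for all $F$. The claim on representatives follows from Corollary \ref{split} with $v=u$.\qed

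It is shown in \cite[Section 7]{Car} that $\FF$ is defined on the ideal generated by $w$. The next statement contains the converse.

\begin{corollary}\label{gaussideal}
$\displaystyle\MM\cap\II^{s\EE}=\bigcap_{s>0}\MM_s=\FF'(W\EE)=\{\Phi(D)w\mid\Phi\in\EE\}.$
\end{corollary}
\Proof The first equality is Theorem \ref{three}. It shows that the space equals $\bigcap_s\cA_s$. By Theorem \ref{chain}, this consists of the $\FF'\Phi$ for which $\Phi\in\EE$ vanishes at every zero of $W$. The last equality is (\ref{intertwine}).\qed

\begin{remark}\rm
The null function $e_q(ix)$, and the resulting failure of commutativity at $s=q^{-1/2}$, already appear in \cite{CK} and \cite{Car}. Theorem \ref{chain} also shows that $1\notin\tF(\MM_s)$ for $s<q^{1/2}$. The last isomorphism of \cite[Proposition 7.1]{Car} must therefore be restricted to $s=q^{1/2}$.\hfill$\spadesuit$
\end{remark}

\section{Null functions}

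In this Section no growth condition is imposed off the lattice. For $j\in\{0,1,2\}$ put
$$R_j=(q^{j+1}Q;q^2)_\iy=\sum_{n\ge0}\frac{(-1)^nq^{n^2+jn}}{(q^2;q^2)_n}Q^n,\qquad R_j^{-1}=\sum_{n\ge0}\frac{q^{(j+1)n}}{(q^2;q^2)_n}Q^n.$$
The shift $Q$ does not increase the supremum of $|F|$ over a set that is stable under multiplication by $q$. So these series define mutually inverse operators on the functions on $L$ that are bounded on bounded sets. They preserve parity, and holomorphy on starlike domains.

\begin{lemma}\label{R}
Among the functions of parity $(-1)^j$, the operator $R_j$ maps $\HD\II^\iy$ bijectively onto
$$\{F\in\HD\II^\iy\mid\mu_k(F)=0\hbox{ for all }k\ge j\}.$$
The same holds with $\HS$ in place of $\HD$. For such an $F=R_jG$ and for $r>0$, one has $\nu_k(F)=O\bigl((rq^{j/2})^kq^{k^2/4}\bigr)$ if and only if $G(x)=0$ for all $x\in L$ with $|x|>r$.
\end{lemma}
\Proof Termwise integration gives
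\begin{equation}\label{Rmom}
\mu_k(R_jG)=(q^{j-k};q^2)_\iy\,\mu_k(G),\qquad\nu_k(R_jG)\le Cq^{-(k+1-j)^2/4}\nu_k(G).
\end{equation}
For $k\ge j$, the product vanishes if $k-j$ is even, and $\mu_k(G)$ vanishes if $k-j$ is odd. So $R_j$ maps into the stated space. If $G$ vanishes on $L$ for $|x|>r$, then $\nu_k(G)\le Cr^kq^{k(k+1)/2}$, and (\ref{Rmom}) gives the stated bound.

Conversely, let $F$ be in that space and put $G=R_j^{-1}F$. The number $W(q^n)$ equals $(q^2;q^2)_\iy/(q^2;q^2)_n$ for $n\ge0$ and is zero for $n<0$. Hence, for positive $x\in L$, integrating over $t\in L$,
\begin{equation}\label{Rinv}
G(x)=\frac1{2(1-q)(q^2;q^2)_\iy\,x}\int(t/x)^jW(t/x)F(t).
\end{equation}
On the whole of $\{\pm q^n\mid n\in\bf Z\}$, the function $y^jW(y)$ differs from its Taylor polynomial of degree less than $N$ by at most $C_N|y|^N$, because it vanishes there for $|y|>1$. This polynomial contains only powers $y^k$ with $k\ge j$, so it contributes nothing to (\ref{Rinv}). Thus $G(x)=O(x^{-N-1})$ as $x\to\iy$ for every $N$, and $G\in\II^\iy$.

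If $\nu_k(F)$ satisfies the stated bound, then
$$q^{n^2+n}\int|t/x|^{2n+j}|F(t)|\le Cx^{-j}(r/x)^{2n}.$$
For $x>r$ the power series of $W$ can then be integrated termwise in (\ref{Rinv}), which gives $G(x)=0$.\qed

\begin{theorem}\label{kernel}
The null functions are exactly the functions $R_0G_0+R_1G_1$, where $G_0,G_1\in\HD\II^\iy$, $G_0$ is even and $G_1$ is odd. Every $F\in\HD\II^\EE$ can be written in a unique way as
$$F=\FF'\Phi+R_0G_0+R_1G_1$$
with $\Phi\in\EE$ and such $G_0,G_1$. The same holds with $\HS$ in place of $\HD$.
\end{theorem}
\Proof Apply Lemma \ref{R} to the even and odd parts of the null function $F-\FF'\tF F$.\qed

\section{The functions $v_r$ and $\sigma_r$}

By Corollaries \ref{split} and \ref{gaussideal}, no subalgebra of $\MM$ is mapped onto $\EE$ by an absolutely convergent $q$-Fourier integral. I now show that each of the slightly larger spaces $\NN_\ep$ contains such an algebra.

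For positive $r\in L$ put $W_r(x)=W(x/r)$. On $L$ this function is positive for $|x|\le r$ and zero for $|x|>r$. Define
$$v_r=\frac{R_2(W_rw)}{(q^2;q^2)_\iy\int W_rw},\qquad\sigma_r=\frac{R_2W_r}{(q^2;q^2)_\iy\int W_r}.$$

\begin{theorem}\label{strict}
Let $v$ be $v_r$ or $\sigma_r$. Then $v$ is a left unit of strict left type $1/2$, and $\cB_v=\{\Phi(D)v\mid\Phi\in\EE\}$ is a commutative subalgebra of $\HS\II^{s\EE}$ with unit $v$. Moreover:
\begin{enumerate}
\item The integral $\FF$ is an isomorphism from $\cB_v$ onto $\EE$. That is, for every entire $\Phi$ and every $y\in\bf C$, with absolute convergence,
$$\int E_q(-iqxy)\,(\Phi(D)v)(x)=\Phi(y).$$
\item For each of the eight algebras $\XX$, the strict ones included, $\cB_v\cap\XX$ is a set of representatives of $\XX/[\XX,\XX]_*\simeq\EE(\XX)$. The projection is $F\mapsto F*v$.
\item If $\Phi\in\EE^\om_\al$, then $\Phi(D)v$ is of strict left type $\al/(1+2\al)$.
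\item $\cB_{\sigma_r}$ consists of entire functions, and $\cB_{v_r}\subset\NN_{1/r}$ for $r\ge1$.
\end{enumerate}
\end{theorem}
\Proof The function $v_r$ is holomorphic on $\Omega$, and $\sigma_r$ is entire. By (\ref{Rmom}), $\mu_0(v)=1$. By Lemma \ref{R} and parity, all other moments of $v$ vanish, and $\nu_k(v)=O((qr)^kq^{k^2/4})$. So $v$ is a left unit of strict left type $1/2$, and it belongs to all eight algebras. Everything now follows from Proposition \ref{calculus} and Corollary \ref{split}, once it is shown that $v_r\in\NN_{1/r}$ for $r\ge1$.

Since $Q^nw=(-x^2;q^2)_nw$, the function $v_r/w$ is a multiple of
\begin{equation}\label{big}
\sum_{n\ge0}\frac{(-1)^nq^{n^2+2n}}{(q^2;q^2)_n}\,(-x^2;q^2)_n\,(q^{2n+2}x^2/r^2;q^2)_\iy.
\end{equation}
For $r\ge1$, the Taylor coefficients of the product of the last two factors are bounded in modulus by those of $(r/q)^{2n}(-q^2x^2/r^2;q^2)_\iy$. Summing over $n$ shows that the coefficient of $x^{2k}$ in (\ref{big}) is $O(q^{k^2+k}r^{-2k})$, as required.\qed

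By Corollary \ref{split}, every algebra of representatives comes from a left unit. The following result therefore shows that no other choice improves on Theorem \ref{strict}.

\begin{theorem}\label{optimal}
Let $v$ be any left unit.
\begin{enumerate}
\item If $v\in\II^{s\EE}$, then $v\notin\bigcap_{\ep>0}\NN_\ep$.
\item The sequence $q^{-k^2/4}\nu_k(v)$ is not superexponentially small. In particular, $v$ has no strict left type greater than $1/2$.
\item If $\al>0$ and $\eta>\al/(1+2\al)$, then there is a $\Phi\in\EE_\al^\om$ such that $\Phi(D)v$ is not of strict left type $\eta$.
\end{enumerate}
\end{theorem}
\Proof Statement {\sl 1} follows from Corollary \ref{gaussideal}, because $1\notin W\EE$.

The even part of $v$ is a left unit whose strict moments do not exceed those of $v$. By Lemma \ref{R} it has the form $R_2G$. If {\sl 2} failed, the same Lemma would give $G(x)=0$ for $|x|>r$ and every $r>0$. Then $G=0$, contradicting $\mu_0(v)=1$.

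Suppose that {\sl 3} fails. Let $V\subset\EE_\al^\om$ be the Banach space with norm $\sup_n|\Phi_n|q^{-\al n^2/2}$. By (\ref{sum}), each map $\Phi\mapsto\nu_k(\Phi(D)v)$ is a continuous seminorm on $V$. The sets
$$V_N=\{\Phi\in V\mid\nu_k(\Phi(D)v)\le N^{k+1}q^{\eta k^2/2}\hbox{ for all }k\},\qquad N=1,2,\dots,$$
are closed, convex and symmetric, and they cover $V$. By Baire's theorem, one of them contains a ball around $0$. Apply this to the unit vectors $q^{\al n^2/2}y^n$ and use (\ref{nu}). For all $n,l\ge0$,
$$(q;q)_\iy\,\nu_l(v)\le\nu_{n+l}(D^nv)\le CN^{n+l}q^{(\eta(n+l)^2-\al n^2)/2}.$$
The choice $n=\lfloor l/(2\al)\rfloor$ shows that $v$ is of strict left type
$$\frac{\eta(1+2\al)^2}{4\al^2}-\frac1{4\al}>\frac12,$$
contrary to {\sl 2}.\qed

\begin{remark}\label{credit}\rm
The function $\sigma_r$ is a multiple of $\sum_n(-1)^nq^{n^2+n}(x/r)^{2n}/(q;q)_{2n+1}$, that is, of $x^{-1}\sin(x/r;q^2)$ with the $q$-sine of Koornwinder and Swarttouw \cite{KS}. For $r=\ga q^{-p}$, the sum (\ref{big}) is a multiple of the function $M_p^{(1/2;\ga^2)}(x^2;q^2)$ of Ciccoli, Koelink and Koornwinder. The vanishing of the higher moments of $v_r$ is equivalent to the orthogonality of this function to the $q$-Laguerre polynomials \cite[Theorem 4.1]{CKK}. Carnovale's unit $u$ is the normalized function $R_2w$, the limit of $v_r$ as $r\to\iy$.\hfill$\spadesuit$
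\end{remark}

\section{Invertibility of functions}

In \cite[Proposition 8.1]{Car} the equation $g*Y=u$ is solved under the hypothesis that $\tF g$ has no zero in a disk of radius greater than $q^{-1}$. If solutions are allowed in $\MM$, only the zeros on $\La\cup\{0\}$ matter.

\begin{proposition}
Let $g\in\II^\EE$ and $\Phi=\tF g$. The following are equivalent:
\begin{enumerate}
\item $\Phi$ has no zero on $\La\cup\{0\}$;
\item for every $F\in\MM$, the equation $g*Y=F$ has exactly one solution $Y\in\MM$;
\item the equation $g*Y=u$ has a solution $Y\in\MM$.
\end{enumerate}
The solution in {\sl 2} is $Y=\FF'(\hat F/\Phi)$.
\end{proposition}
\Proof By Theorem \ref{PW}, the equation $g*Y=F$ means $\Phi\hat Y=\hat F$ in $C^\iy(\La)$. If {\sl 1} holds, then $1/\Phi\in C^\iy(\La)$, which gives {\sl 2}. Clearly {\sl 2} implies {\sl 3}. If $\Phi\hat Y=1$ with $\hat Y$ bounded, then $|\Phi|$ is bounded below on $\La$ by a positive constant, which gives {\sl 1}.\qed

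When $\Phi$ is a polynomial, this is the exact condition for the $q$-differential equation with constant coefficients $\Phi(D)Y=F$ to be uniquely solvable in $\MM$ for every right-hand side in $\MM$.

\end{document}
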